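# A short proof that relaying does not reduce low-rate error exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Scarlett proved that a tandem of two channels has the same error exponent as its weaker link in two settings: a fixed number of messages over pairwise reversible channels, and rate tending to zero over arbitrary channels. We derive both results from one explicit error bound, valid for any number of hops. Each relay keeps one score per message and forwards either a message or an erasure letter. The analysis consists of the triangle inequality on a star, a two-case invariant, and Markov's inequality.

## 1. Setting and results

A message is drawn uniformly from $[M]=\{1,\dots,M\}$, where $M\ge2$. It must cross a line of independent discrete memoryless channels $P_1,\dots,P_L$ with finite alphabets. All channels are used simultaneously for $N$ time steps, and what a relay sends may depend only on what it received at earlier steps.

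Let $\varepsilon(N,M)$ be the least possible average error probability at the destination. The fixed-$M$ and zero-rate exponents of the line are

$$
E_M=\liminf_{N\to\infty}-\frac1N\log \varepsilon(N,M),\qquad
E_{\rm zr}=\lim_{R\downarrow0}\,\liminf_{N\to\infty}-\frac1N\log \varepsilon(N,\lceil e^{NR}\rceil).
$$

For input words $c,c'$ of equal length for a channel $P$, and $0<s<1$, put

$$
B_s(c,c')=\sum_yP(y|c)^sP(y|c')^{1-s},\qquad B=B_{1/2}.
$$

We extend $B_s$ to $s=0,1$ by continuity. These quantities are at most $1$ and multiply under concatenation. The channel is *pairwise reversible* if, for all input letters $x,x'$, the function $s\mapsto B_s(x,x')$ is minimized at $s=1/2$.

**Theorem 1 (Ling–Scarlett [1, 2]).**

(a) If every $P_h$ is pairwise reversible, then $E_M(P_1,\dots,P_L)=\min_hE_M(P_h)$ for every $M$.

(b) For arbitrary channels, $E_{\rm zr}(P_1,\dots,P_L)=\min_hE_{\rm zr}(P_h)$.

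The case $L=2$, $P_1=P_2$ is the main result of [1] (Theorems 2 and 4 there).

### Previous proofs

Huleihel, Polyanskiy and Shayevitz [3] and Jog and Loh [4] introduced the one-bit problem. Ling and Scarlett solved it for two identical channels [5]. They then proved Theorem 1 for two hops in [1], and for any number of hops in [2] as part of a max-flow bound for networks.

The proof in [1] has three layers. Codewords are treated as letters of a new channel. These letters are grouped into long blocks, and the relay converts the type of each received block, through Kullback–Leibler divergences, into a sorted word. A composition inequality for Chernoff divergences then bounds the Bhattacharyya distances of the end-to-end block channel, and one codes again over that channel. This last code is repetition for (a) and an expurgated code for (b). The proof in [2] uses a different relay rule, but also rests on a Bhattacharyya bound for an end-to-end block channel.

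### What is new

Our contribution is a new relay rule and a short proof of the following bound. An *$(M,\ell,\rho)$-code* is a list of input words $c_1,\dots,c_M$ of length $\ell$ with $B(c_m,c_j)\le\rho$ whenever $m\ne j$.

**Theorem 2.** Let $0<\rho\le1$, and suppose that each of $P_1,\dots,P_L$ has an $(M,\ell,\rho)$-code. For every $n\ge1$ there is a deterministic protocol with $2\ell(n+L-1)$ time steps whose error probability, for every message, is at most

$$
(M+1)^{2nL}\,\rho^{\,2(n-L)}.
$$

The relays act once per letter, so the middle layer of the earlier proofs disappears. There are no types, divergences, rounding steps or end-to-end channels, and the destination simply takes a plurality vote. For fixed $n$ the prefactor is polynomial in $M$, so the same protocol also handles exponentially many messages and proves (b).

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1. Part (a) is proved from first principles. For part (b), the only coding theorem we quote is the classical one-hop zero-rate converse [6], which [1] also uses. Section 4 is not needed for Theorem 1. It shows that the same rule gives the extension in [1] to nearly reversible channels. We do not revisit the separate counterexample in [1, Theorem 3].

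Treating codewords as letters and pipelining them along the line are taken from [1, 2, 5]. Threshold decoding with an erasure option goes back to Forney [7], and our score update is in the spirit of sigma–delta modulation.

## 2. Proof of Theorem 2

Add an erasure letter to the messages: $A=[M]\cup\{*\}$. Let $d$ be the graph metric of the star with centre $*$ and leaves $[M]$. Thus $d(m,*)=1$, and $d(m,j)=2$ for distinct messages $m,j$. For a word $v\in A^n$, put

$$
D_m(v)=\sum_{i=1}^n d(m,v_i).
$$

The next lemma controls how much one hop can increase an exponential moment of $D_m$.

**Lemma 3.** Let $0<\theta\le1$. Let $W$ be a discrete memoryless channel with input alphabet $A$ whose output distributions $W_a$ satisfy

$$
\sum_y\sqrt{W_a(y)W_b(y)}\le\theta^{d(a,b)/2}\qquad(a,b\in A).\tag{1}
$$

There is a rule that converts outputs $Y_1,\dots,Y_n$ into a word $V\in A^n$, with $V_i$ depending only on $Y_1,\dots,Y_i$, such that for every input word $u\in A^n$ and every $m\in[M]$,

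$$
\mathbb E\big[\theta^{-D_m(V)}\,\big|\,u\big]\le\frac{(M+1)^{2n}}{\theta}\;\theta^{-D_m(u)}.\tag{2}
$$

*Proof.* **Weights.** Define

$$
\mu(y)=\sum_{a,b\in A}\sqrt{\theta^{-d(a,b)}W_a(y)W_b(y)},\qquad
p_m(y)=\max_{a\in A}\ \theta^{d(m,a)}\frac{W_a(y)}{\mu(y)}.
$$

Outputs with $\mu(y)=0$ never occur and are discarded. By (1), $\sum_y\mu(y)\le(M+1)^2$. Each term of $\mu$ is at most $\mu$, so $W_aW_b/\mu^2\le\theta^{d(a,b)}$. By the triangle inequality,

$$
p_m(y)p_j(y)\le\max_{a,b}\ \theta^{d(m,a)+d(a,b)+d(b,j)}\le\theta^{d(m,j)}.
$$

Taking $j=m$ and then $j\neq m$ gives

$$
p_m\le1,\qquad p_mp_j\le\theta^2\quad(m\ne j).\tag{3}
$$

**The rule.** Keep a score $S_m$ for each message, initially $1$. On receiving $y_i$:

1. Multiply every $S_m$ by $p_m(y_i)$.
2. If some $S_j>1$, output $v_i=j$. Otherwise output $v_i=*$.
3. Divide every $S_m$ by $\theta^{d(m,v_i)}$.

**The invariant.** We claim that after every round,

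$$
S_m\le1/\theta,\qquad S_mS_j\le1\quad(m\ne j).\tag{4}
$$

This holds initially. If it holds before a round, then by (3), after step 1 all scores are at most $1/\theta$ and all products of two distinct scores are at most $\theta^2$. There are two cases.

- All scores are at most $1$. Step 3 divides each by $\theta$, so (4) holds.
- Some $S_j>1$. Every other score is then below $\theta^2$, so $j$ is unique. Step 3 leaves $S_j$ unchanged and divides the others by $\theta^2$. Those scores stay below $1$, and each product $S_mS_j$ is at most $1$. So (4) holds.

**The moment.** By the definition of $p_m$, we have $W_a(y)\le\theta^{-d(m,a)}p_m(y)\mu(y)$. The final score of $m$ is $S_m=\theta^{-D_m(v)}\prod_ip_m(y_i)$. Hence, for every output sequence,

$$
\theta^{-D_m(v)}\prod_iW_{u_i}(y_i)\le\theta^{-D_m(u)}\,S_m\prod_i\mu(y_i).
$$

Use $S_m\le1/\theta$ and sum over $y_1,\dots,y_n$ to obtain (2). ∎

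*Proof of Theorem 2.* On each hop, using that hop's code, transmit

$$
\text{the letter } m \text{ as } c_mc_m,\qquad\text{the letter } * \text{ as } c_1c_2.
$$

Two distinct message letters have $B\le\rho^2$. A message letter and $*$ have $B\le\rho$, since every $m$ differs from at least one of $1$ and $2$. So (1) holds with $\theta=\rho^2$.

To send $m$, the source transmits the word $V^{(0)}=(m,\dots,m)\in A^n$. The node at the end of hop $h$ applies the rule of Lemma 3 to produce a word $V^{(h)}$, and, if it is a relay, forwards each letter in the next slot. A slot is $2\ell$ time steps. Hop $h$ carries its $i$th letter in slot $i+h-1$, so the protocol is strictly causal and takes $n+L-1$ slots.

Conditionally on $V^{(h-1)}$, hop $h$ is a memoryless channel with that input word. Since $D_m(V^{(0)})=0$, applying (2) once per hop gives

$$
\mathbb E\,\theta^{-D_m(V^{(L)})}\le(M+1)^{2nL}\theta^{-L}.
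$$

The destination declares a message $j$ minimizing $D_j(V^{(L)})$, that is, a message occurring most often in $V^{(L)}$. For $j\neq m$ the triangle inequality gives $D_m+D_j\ge2n$, so an error forces $D_m(V^{(L)})\ge n$. By Markov's inequality, this has probability at most $(M+1)^{2nL}\theta^{n-L}$. ∎

## 3. Proof of Theorem 1

It remains to supply one-hop codes. The following facts are classical [6] and involve no relaying. We include their derivations.

**Lemma 4.** Let $P$ be a channel and $E>0$.

(a) If $P$ is pairwise reversible and $E<E_M(P)$, then $P$ has an $(M,\ell,e^{-\ell E})$-code for all large $\ell$.

(b) If $E<E_{\rm zr}(P)$, there is $r>0$ such that $P$ has an $(M,\ell,e^{-\ell E})$-code whenever $M\le e^{r\ell}$.

*Proof.* (a) Take an optimal one-hop code of length $\ell$, with error probability $\varepsilon_\ell$. Let $c,c'$ be the codewords of two distinct messages. We may assume $B=B(c,c')>0$.

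Under the product distribution $T(y)=\sqrt{P(y|c)P(y|c')}/B$, the variable

$$
\Lambda=\tfrac12\log\frac{P(y|c)}{P(y|c')}
$$

is a sum of $\ell$ independent terms, bounded in absolute value by a constant $\gamma=\gamma(P)$. The mean of the $i$th term is proportional to the derivative of $B_s(c_i,c_i')$ at $s=1/2$, which vanishes by pairwise reversibility. Thus $\mathbb E_T|\Lambda|\le\gamma\sqrt\ell$.

Every output is decoded wrongly for at least one of the two messages. Together with Jensen's inequality, this gives

$$
M\varepsilon_\ell\ge\sum_y\min\{P(y|c),P(y|c')\}=B\,\mathbb E_Te^{-|\Lambda|}\ge Be^{-\gamma\sqrt\ell}.
$$

Since $E<E_M(P)$, we have $B\le Me^{\gamma\sqrt\ell}\varepsilon_\ell\le e^{-\ell E}$ for all large $\ell$.

(b) The zero-rate converse of Shannon, Gallager and Berlekamp [6, Theorem 4] states that

$$
E_{\rm zr}(P)\le\max_q\sum_{x,x'}q(x)q(x')\big(-\log B(x,x')\big).
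$$

Here $q$ ranges over input distributions, $0\cdot\infty=0$, and the right side may be infinite. So we can choose $q$ and a finite $K$ such that $\min\{K,-\log B(x,x')\}$ has mean greater than $E$ under $q\times q$.

Draw $M$ words with independent letters of law $q$. By Hoeffding's inequality, there is $r>0$ such that each pair has $B>e^{-\ell E}$ with probability at most $e^{-2r\ell}$. If $M\le e^{r\ell}$, there are fewer than $e^{2r\ell}$ pairs, so some outcome has no such pair. ∎

*Proof of Theorem 1.* For the upper bounds, fix $h$. Let a sender simulate everything before hop $h$, and a receiver everything after it. This turns any protocol into a randomized length-$N$ code for $P_h$ with the same error probability. Fixing the best value of the randomness gives a deterministic code that is no worse.

For the lower bounds, we may assume that the relevant minimum is positive. Fix $E>0$ below it, and fix $n>L$. Given $N$, set

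$$
\ell=\left\lfloor\frac{N}{2(n+L-1)}\right\rfloor .
$$

In (a), keep $M$ fixed. In (b), take $M=\lceil e^{NR}\rceil$ with $0<R<r/(2(n+L-1))$, where $r$ is the least of the constants in Lemma 4(b) for $P_1,\dots,P_L$. In both cases, every hop has an $(M,\ell,e^{-\ell E})$-code for all large $N$. Theorem 2 gives

$$
-\log \varepsilon(N,M)\ge2\ell(n-L)E-2nL\log(M+1).
$$

The exponent is therefore at least

$$
\frac{n-L}{n+L-1}\,E-2nLR,
$$

where $R=0$ in case (a). Let $R\downarrow0$, then let $n\to\infty$, and finally let $E$ increase to the minimum. ∎

## 4. Nearly reversible channels

Section IV of [1] weakens pairwise reversibility, for two identical channels, using five further lemmas. Our rule gives the same result, for any number of hops, after a change of costs.

**Theorem 5** (for $L=2$, this is [1, Theorem 17]). Let $t\in[1/3,1/2]$ solve

$$
t+\frac1M+\frac{M-2}{M}\cdot\frac{t}{1-t}=1.\tag{5}
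$$

Suppose that, for all inputs $x,x'$ of $P$, the function $s\mapsto B_s(x,x')$ has a minimizer in $[t,1-t]$. Then $E_M(P,\dots,P)=E_M(P)$.

*Proof.* The upper bound is as before. For the lower bound, fix $0<E<E_M(P)$ and put $\rho=e^{-\ell E}$. We use the one-hop result [6, Theorem 2]: for all large $\ell$ there are words $c_1,\dots,c_M$ of length $\ell$ with $\min_sB_s(c_m,c_j)\le\rho$ for all $m\neq j$.

By convexity, each $B_s(x,x')$ is nonincreasing on $[0,t]$ and nondecreasing on $[1-t,1]$. Products inherit this property. So we can choose $s_{mj}=1-s_{jm}\in[t,1-t]$ with $B_{s_{mj}}(c_m,c_j)\le\rho$.

Put $\tau=t/(1-t)\ge1/2$. Since $B_s$ is log-convex and at most $1$, interpolating between $s_{mj}$ and an endpoint of $[0,1]$ gives

$$
B_s(c_m,c_j)\le\rho^\tau\qquad(m\ne j,\ \ t\le s\le1-t).
$$

Transmit the letter $m$ as $M$ copies of $c_m$, and $*$ as $c_1c_2\cdots c_M$. Call the resulting channel $W$, and put $\theta=\rho^M$. Replace the star metric by the costs

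$$
d(m,m)=0,\qquad d(m,*)=1,\qquad d(m,j)=1/s_{mj}.
$$

The triangle inequality is replaced by the following bound. For $m\ne j$, $s=s_{mj}$ and all $a,b\in A$,

$$
\theta^{\,s\,d(m,a)+(1-s)\,d(j,b)}\cdot\sum_yW_a(y)^sW_b(y)^{1-s}\le\theta.\tag{6}
$$

If $a\ne m$ and $b\ne j$, both costs are at least $1$, and (6) is clear. Otherwise we may assume by symmetry that $a=m$. The two factors in (6) are then bounded as follows.

| $b$ | first factor | second factor |
|---|---|---|
| $j$ | $1$ | $\theta$ |
| $m$ | $\theta$ | $1$ |
| another message | $\theta^\tau$ | $\theta^\tau$ |
| $*$ | $\theta^t$ | $\rho^{1+(M-2)\tau}=\theta^{1-t}$ |

The equality in the last row is exactly equation (5). Every row has product at most $\theta$, which proves (6).

Now define

$$
g_m=\max_a\theta^{d(m,a)}W_a,\qquad
\mu=\sum_aW_a+\frac1\theta\sum_{m<j}g_m^{s_{mj}}g_j^{s_{jm}},\qquad p_m=\frac{g_m}{\mu}.
$$

Bounding maxima by sums and using (6) gives

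$$
\sum_y\mu(y)\le(M+1)+\tbinom M2(M+1)^2\le(M+1)^4.
$$

By construction, $p_m\le1$ and $p_m^{s_{mj}}p_j^{s_{jm}}\le\theta$.

Run the same three-step rule. The invariant is now $S_m\le1/\theta$ and $S_m^{s_{mj}}S_j^{s_{jm}}\le1$. After step 1 these weighted products are at most $\theta$, and the same two cases apply.

- If all scores are at most $1$, step 3 divides every score and every weighted product by $\theta$.
- If $S_j>1$, then $S_m<\theta^{d(m,j)}$ for all $m\ne j$. Step 3 leaves $S_j$ unchanged, keeps the other scores below $1$, and divides each weighted product involving $j$ by $\theta$.

So the invariant is preserved, and (2) follows as before, with $(M+1)^{4n}$ in place of $(M+1)^{2n}$.

Finally, $s_{mj}d(m,a)+s_{jm}d(j,a)\ge1$ for every letter $a$. Hence a destination that minimizes $D_j$ errs only if $D_m\ge n$. The error probability is at most $(M+1)^{4nL}e^{-M\ell E(n-L)}$, using $M\ell(n+L-1)$ time steps. Let $\ell\to\infty$, then $n\to\infty$, and then $E\uparrow E_M(P)$. ∎
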